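\documentclass[11pt,a4paper]{article}
\usepackage[margin=2.54cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{conjecture}[theorem]{Conjecture}
\newtheorem{problem}[theorem]{Problem}

\newcommand{\norm}[1]{\lVert#1\rVert}
\newcommand{\ip}[2]{\langle#1,#2\rangle}
\newcommand{\R}{\mathbb{R}}
\DeclareMathOperator{\cone}{cone}

\title{The Local Structure of Shortest Directed Networks}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A directed network on given sources and sinks contains a directed path from every source to every sink, and may use extra nodes called Steiner points.
Maxwell and Swanepoel (Graphs Combin.\ \textbf{36} (2020), 1457--1475) classified the Steiner points of shortest directed networks in the Euclidean plane.
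They asked for a classification of the sources and sinks, and for the corresponding results in higher dimensions and other norms.
We characterize nodes of every kind in every finite-dimensional normed space.
For a smooth norm, only one condition is needed beyond those that come from comparison with trees: every closed polygon formed from the forces at the node must fit into a unit ball.
In a smooth plane this becomes a half-plane condition.
The proof rests on a theorem that reduces vector flows in bridgeless graphs to flows in cycles.
We also bound the number of Steiner points linearly in every metric space, and give a counterexample to a conjecture of Alfaro.
\end{abstract}

\section{Introduction}
In the directed Steiner problem we are given finitely many \emph{sources} and \emph{sinks}, and look for a shortest system of one-way roads that leads from every source to every sink.
Suppose, for instance, that sources and sinks alternate around a regular hexagon.
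The six spokes through the centre then form a shortest network, and so does the perimeter of the hexagon, traversed in one direction \cite{A90,MS}.
With only one source the problem is the classical Steiner tree problem, for which see Brazil and Zachariasen \cite{BZ}.
The directed version was proposed by Morgan in the late 1980s, and was first studied by Alfaro, Campbell, Sher and Soto \cite{ACSS} and by Alfaro \cite{A90,A95}.

The configurations of edges that can meet at a node of a shortest \emph{undirected} network are well understood.
In Euclidean space they are governed by the $120^\circ$ rule.
For smooth norms they were described by Lawlor and Morgan \cite{LM} and Swanepoel \cite{S99}, and for arbitrary norms by Swanepoel \cite{S07}.
These results use the fact that a competing network may be assumed to be a tree.

In the directed problem a competitor may contain cycles, and much less is known.
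Steiner points in the Euclidean plane were classified by Maxwell and Swanepoel \cite{MS}, who completed the work in \cite{ACSS,A90}.
The purpose of this paper is to answer the questions on local structure that they left open.

Section~\ref{sec:term} fixes notation, Section~\ref{sec:prob} states the problems, and Section~\ref{sec:results} lists our results.
Arbitrary norms are treated in Section~\ref{sec:general}.
The main step, a theorem on flows in bridgeless graphs, is proved in Section~\ref{sec:flows} and applied to smooth spaces in Section~\ref{sec:smooth}.
We specialize to planes in Section~\ref{sec:plane} and to Euclidean spaces in Section~\ref{sec:euclid}.
Section~\ref{sec:alfaro} contains the counterexample, and Section~\ref{sec:concl} some remaining questions.

\section{Terminology}\label{sec:term}
Throughout, $X$ is a real normed space of finite dimension $d$, with dual space $X^*$.
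A \emph{norming functional} of $x\ne0$ is an $f\in X^*$ with $\norm f=1$ and $f(x)=\norm x$.
The space is \emph{smooth} if every $x\neq0$ has only one norming functional.
We write $\cone(p,q)$ for the set of non-negative combinations of $p$ and $q$, and $\delta_r$ for the indicator function of a node $r$.
For an indexed family $(f_t)$, the sum of the members with index in $S$ is written $f(S)$.

Let $A$ and $B$ be finite non-empty sets of nodes, the \emph{sources} and the \emph{sinks}, with given positions in $X$.
They need not be disjoint, and the members of $T=A\cup B$ are the \emph{terminals}.
An \emph{$(A,B)$-digraph} is a finite loopless digraph whose nodes include $T$ and which has a directed path from every source to every sink.
Its other nodes are \emph{Steiner points}.
Assigning positions to the Steiner points turns it into an \emph{$(A,B)$-network}, whose \emph{length} is the sum of the lengths of its edges.
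Different nodes may have the same position.
The words \emph{connected}, \emph{bridge} and \emph{cycle} refer to the underlying undirected multigraph.
In particular, two edges with the same ends form a cycle.

A \emph{flow} assigns to each edge $e$ a functional $\varphi(e)\in X^*$ with $\norm{\varphi(e)}\le1$.
Its \emph{demand} at a node $v$ is
\[ \partial\varphi(v)=\sum_{e\text{ enters }v}\varphi(e)-\sum_{e\text{ leaves }v}\varphi(e). \]
Reversing an edge and negating its value changes no demand.
For any positions $x_v\in X$,
\begin{equation}\label{eq:calib}
\sum_v\partial\varphi(v)(x_v)=\sum_{e=u\to v}\varphi(e)(x_v-x_u)\le\sum_{e=u\to v}\norm{x_v-x_u}.
\end{equation}

Let $f_1,\dots,f_N\in X^*$ have sum $0$.
Placing them head to tail in some order gives a closed polygon, whose vertices are the partial sums.
The family satisfies the \emph{polygon condition} if, for every order, this polygon lies in some closed ball of radius $1$.
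The ball may depend on the order.

\section{Formulation of the Problems and Earlier Results}\label{sec:prob}
Consider a node $o$ of a network, and place it at the origin.
It may be a Steiner point, a source, a sink, or both a source and a sink.
Its \emph{star} consists of the incoming edges $a_i\to o$ ($1\le i\le m$) and the outgoing edges $o\to b_j$ ($1\le j\le n$), and its \emph{degree} is $(m,n)$.
Edges of length $0$ can be contracted, so we assume that all $a_i$ and $b_j$ are non-zero.

We regard the star as a network in its own right.
The $a_i$ are sources, the $b_j$ are sinks, these $m+n$ nodes are considered distinct, and $o$ keeps its role.
We assume that the star has at least one source and one sink, since otherwise its edges serve no purpose.
The star is called \emph{shortest} if no network on its terminals is shorter.

Replacing the star of a node by any other network on the same terminals preserves all the required connections of the surrounding network.
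Hence a star occurs in some shortest network if and only if it is itself shortest.

Maxwell and Swanepoel \cite[Theorem~1]{MS} determined the shortest stars in the Euclidean plane whose centre is a Steiner point.
They posed the following problems \cite[Section~2]{MS}.

\begin{problem}\label{p1}
Characterize the stars of sources and sinks of shortest directed networks in the Euclidean plane.
\end{problem}
\begin{problem}\label{p2}
Characterize the stars of Steiner points, sources and sinks in Euclidean spaces of higher dimension.
\end{problem}
\begin{problem}\label{p3}
Do the same in other normed planes and spaces.
\end{problem}

Their paper has partial results on the first two problems, and examples for some polygonal norms.
It also records the following conjecture.

\begin{conjecture}[Alfaro \cite{A90}]\label{conj}
If $A=B$, then a shortest $(A,B)$-network in the Euclidean plane has no Steiner points and is a union of cycles.
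\end{conjecture}

Shortest networks exist because the number of Steiner points that are needed can be bounded.
The bounds quoted in \cite{MS} are $O(|A|+|B|)$ in the Euclidean plane \cite{A95} and $O(|A|^2|B|+|A||B|^2)$ in a general metric space \cite{S00}.

\section{Overview of New Results}\label{sec:results}
Our main result describes the shortest stars of a smooth space.

\begin{theorem}\label{thm:smooth}
Consider a star with centre $o$, sources $A$ and sinks $B$ in a smooth space.
For each terminal $t\ne o$, let $f_t$ be the norming functional of $t$.
If $o$ is a terminal, let $f_o=-\sum_{t\ne o}f_t$.
The star is shortest if and only if
\begin{itemize}
\item[\textup{(a)}] $f(T)=0$,
\item[\textup{(b)}] $\norm{f(S)}\le1$ whenever $S\subseteq A\setminus B$ or $S\subseteq B\setminus A$, and
\item[\textup{(c)}] the family $(f_t)_{t\in T}$ satisfies the polygon condition.
\end{itemize}
\end{theorem}

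Condition (a) is a restriction only when $o$ is a Steiner point.
Conditions (a) and (b) are the analogues of the balancing and collapsing conditions of \cite{LM,S99}, and come from comparison with trees.
Condition (c) comes from comparison with networks that have one cycle.
The next theorem, proved in Section~\ref{sec:flows}, is the reason why networks with more cycles impose nothing further.

\begin{theorem}\label{thm:flow}
Let $f_1,\dots,f_N\in X^*$ have sum $0$ and satisfy the polygon condition.
Let $H$ be a connected bridgeless graph, and let $r_1,\dots,r_N$ be nodes of $H$, not necessarily distinct.
Then $H$ has a flow $\varphi$ with $\partial\varphi=\sum_if_i\delta_{r_i}$.
\end{theorem}

In two dimensions the polygon condition has a simple form.

\begin{theorem}\label{thm:plane}
A star in a smooth plane is shortest if and only if it satisfies \textup{(a)}, \textup{(b)} and
\begin{itemize}
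\item[\textup{(c$'$)}] there is no $x\in X$ at which two of the $f_{a_i}$ and two of the $f_{b_j}$ are all positive.
\end{itemize}
\end{theorem}

Problems~\ref{p1} and~\ref{p2} are answered by the Euclidean case of these results.

\begin{theorem}\label{thm:euclid}
Consider a star in Euclidean space, and let $a_i$ and $b_j$ now denote the unit vectors from $o$ along its edges.
The star is shortest if and only if the following conditions hold.
\begin{itemize}
\item[\textup{(E1)}] Any two of the $a_i$ make an angle of at least $120^\circ$, and so do any two of the $b_j$.
\item[\textup{(E2)}] If $o$ is a Steiner point, then $\sum_ia_i+\sum_jb_j=0$.
If $o$ is a source but not a sink, then $\norm{a_i+\sum_jb_j}\le1$ for all $i$.
If $o$ is a sink but not a source, then $\norm{b_j+\sum_ia_i}\le1$ for all $j$.
\item[\textup{(E3)}] For every ordering of the $m+n$ vectors, the partial sums, including $0$, lie in a ball of radius $1$.
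\end{itemize}
In the plane, \textup{(E3)} can be replaced by the condition that no open half-plane with $o$ on its boundary contains two incoming and two outgoing edges.
\end{theorem}

By (E1) we have $m,n\le3$, so each test in (E3) involves at most six points.
Call three coplanar unit vectors at angles of $120^\circ$ a \emph{tripod}.

\begin{corollary}\label{cor:table}
Up to reversal of all edges, Table~\ref{table} lists all shortest stars at Steiner points in Euclidean spaces, and all shortest stars at terminals in the Euclidean plane.
\end{corollary}

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.25}
\begin{tabular}{|l|l|p{8.1cm}|}\hline
Node & Degree & Condition in addition to (E1)\\ \hline\hline
Steiner point, & $(1,1)$ & $a_1=-b_1$\\ \cline{2-3}
any dimension & $(1,2)$ & $a_1,b_1,b_2$ form a tripod\\ \cline{2-3}
 & $(2,2)$ & $a_1+a_2=-(b_1+b_2)$\\ \cline{2-3}
 & $(2,3)$ & $a_1=-a_2$\\ \cline{2-3}
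 & $(3,3)$ & (E3)\\ \hline
Source but not sink, & $(m,1)$, $m\le2$ & all angles at $o$ are at least $120^\circ$\\ \cline{2-3}
in the plane & $(m,2)$, $m\le3$ & $b_1=-b_2$, or every $-a_i$ lies in $\cone(b_1,b_2)$\\ \cline{2-3}
 & $(0,3)$, $(1,3)$ & none\\ \cline{2-3}
 & $(2,3)$ & $a_1=-a_2$, or two of the $-b_j$ lie in $\cone(a_1,a_2)$\\ \cline{2-3}
 & $(3,3)$ & $\{b_1,b_2,b_3\}=\{-a_1,-a_2,-a_3\}$\\ \hline
Source and sink, & $(m,n)$, & no open half-plane bounded by a line through $o$\\
in the plane & $m,n\le3$ & contains two of the $a_i$ and two of the $b_j$\\ \hline
\end{tabular}
\caption{Shortest Euclidean stars}\label{table}
\end{table}

For norms that are not smooth, Proposition~\ref{prop:general} gives a characterization that is finite but less explicit.
Together with Theorems~\ref{thm:smooth} and~\ref{thm:plane}, it answers Problem~\ref{p3}.
We also show that fewer than $3|T|$ Steiner points suffice in every metric space (Proposition~\ref{prop:linear}), find the largest degree in smooth spaces of each dimension (Corollary~\ref{cor:degree}), and disprove Conjecture~\ref{conj} (Proposition~\ref{prop:alfaro}).

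\section{Results for Arbitrary Norms}\label{sec:general}
All terminals of an $(A,B)$-digraph lie in one connected component, and we discard the other components.
Call a set of nodes \emph{pure} if it contains no source or contains no sink.

\begin{lemma}\label{lem:bridge}
At least one side of every bridge of an $(A,B)$-digraph is pure.
\end{lemma}
\begin{proof}
Let the bridge be directed from the side $S$ to the side $S'$.
No directed path leads from $S'$ to $S$, so $S'$ contains no source or $S$ contains no sink.
\end{proof}

The next proof uses the ear argument of Robbins \cite{R}.
The observation that cycles can be reoriented at no cost when lengths are symmetric is also used by Chitnis, Feldmann and Manurangsi \cite{CFM}.

\begin{proposition}\label{prop:linear}
For every $(A,B)$-network in a metric space, there is an $(A,B)$-network of no greater length with fewer than $3|T|$ Steiner points.
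\end{proposition}
\begin{proof}
Deleting all bridges leaves connected bridgeless components, which the bridges join in the pattern of a tree.
Mark each bridge with an arrow that points away from a pure side.
Some component $H$ has no arrow leaving it.
Every part of the network that hangs from $H$ by a bridge is then pure.

In each such part that has terminals, keep only a minimal tree that joins these terminals to the end of the bridge in $H$.
Call this end the root of the tree.
Direct the tree towards its root if its terminals are sources, and away from its root if they are sinks.
Let $R$ consist of the roots and the terminals in $H$, so that $|R|\le|T|$.

We replace $H$ by a strongly connected network $H'$ whose nodes are copies of nodes of $H$.
Begin with one node of $R$.
Suppose that some $r\in R$ is not in the set $U$ of nodes that already have a copy.
By Menger's theorem, $H$ has two edge-disjoint paths from $r$ to $U$, each meeting $U$ only in its last node.
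They use no edge that was copied earlier, because such edges have both ends in $U$.
Together they form a walk from $U$ through $r$ to $U$.
Add this walk to $H'$ as a directed path or cycle, using old copies of its ends and a new copy for each visit to an inner node.
Then $H'$ remains strongly connected.

After at most $|T|-1$ steps, every $r\in R$ has a copy, and we identify $r$ with one of its copies.
Attaching the trees gives an $(A,B)$-network that uses each original edge at most once.
Each step creates at most two nodes with more than two edges.
A tree with $k$ terminals contributes its root and at most $k-1$ further branching nodes.
This accounts for at most $2(|T|-1)+|T|$ nodes.
Every other Steiner point has degree $(1,1)$, and can be suppressed by the triangle inequality.
Any loops that arise are deleted.
\end{proof}

Convex duality now gives a criterion in the spirit of the one in \cite{S07} for trees.
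Since repeated edges can be dropped, it involves only finitely many digraphs.

\begin{proposition}\label{prop:general}
Consider a star with centre $o$, sources $A$ and sinks $B$ in any finite-dimensional normed space.
The following are equivalent.
\begin{itemize}
\item[\textup{(i)}] The star is shortest.
\item[\textup{(ii)}] Every $(A,B)$-digraph has a flow whose demand is $0$ at each Steiner point, and is a norming functional of $t$ at each terminal $t\ne o$.
\item[\textup{(iii)}] Every $(A,B)$-digraph with fewer than $3|T|$ Steiner points has such a flow.
\end{itemize}
\end{proposition}
\begin{proof}
Assume (i), and let $G$ be an $(A,B)$-digraph.
Give all its nodes variable positions $x_v$, except that $x_o=0$ if $o$ is a terminal.
For each terminal $t\ne o$, join the moved node to the original terminal by an edge in the appropriate direction.
This is an $(A,B)$-network of length
\[ \Phi(x)=\sum_{u\to v}\norm{x_v-x_u}+\sum_{t\in T\setminus\{o\}}\norm{t-x_t}. \]
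Since $\Phi(0)$ is the length of the star, $0$ minimizes the convex function $\Phi$.
By the sum rule for subdifferentials, there are a flow $\varphi$ and norming functionals $f_t$ of the terminals $t\neq o$ such that
\[ \sum_{e=u\to v}\varphi(e)(x_v-x_u)-\sum_{t\in T\setminus\{o\}}f_t(x_t)=0 \]
for all admissible $x$.
Comparing coefficients gives (ii).

Clearly (ii) implies (iii).
If (iii) holds, then by \eqref{eq:calib} every network with fewer than $3|T|$ Steiner points has length at least $\sum_{t\ne o}\norm t$, which is the length of the star.
Proposition~\ref{prop:linear} gives (i).
\end{proof}

\section{Flows in Bridgeless Graphs (Proof of Theorem~\ref{thm:flow})}\label{sec:flows}
The plan is to cover $H$ evenly by cycles, to move all $N$ demands onto each cycle, and to add the resulting flows.
The moved demands will be in the wrong places.
We arrange that the total error is the same for each $f_i$, so that it cancels because $\sum_if_i=0$.

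\begin{lemma}\label{lem:cycle}
Theorem~\ref{thm:flow} holds when $H$ is a cycle.
\end{lemma}
\begin{proof}
Direct the cycle consistently, and number the $f_i$ in the order in which their nodes are met.
Let $F_k=f_1+\dots+f_k$, so that $F_0=F_N=0$.
Choose $z$ with $\norm{z-F_k}\le1$ for all $k$.
Give an edge the value $z-F_k$ if exactly $k$ functionals have been met before it.
A node that carries $f_{j+1},\dots,f_k$ then has demand $F_k-F_j$, as required.
\end{proof}

Seymour's theorem on sums of circuits \cite{Sey} states that a non-negative edge weighting is a non-negative combination of indicator vectors of cycles if and only if, in every edge cut, no edge weighs more than all the others together.
In a bridgeless graph the constant weighting has this property.
So there are weights $p_Z>0$ on some of the cycles $Z$ of $H$ such that
\begin{equation}\label{eq:cover}
\sum_{Z\ni e}p_Z=1\quad\text{for every edge $e$.}
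\end{equation}

The next lemma specifies how the demands are moved.
Its proof uses the standard uncrossing argument for the Dilworth truncation of a submodular function \cite[Chapter~48]{Sch}.
Inequality \eqref{eq:part} is a weighted form of the partition-connectivity studied in \cite{FKK}.

\begin{lemma}\label{lem:move}
Let $H$ be connected, with node set $V$, and let the $p_Z$ satisfy \eqref{eq:cover}.
There are a function $\mu\colon V\to\R$ and, for each $r\in V$ and each $Z$, a probability distribution $\nu_{Z,r}$ on the nodes of $Z$, such that
\[ \sum_Zp_Z\,\nu_{Z,r}=\mu+\delta_r\quad\text{for every $r\in V$.} \]
\end{lemma}
\begin{proof}
For $W\subseteq V$, let $g(W)$ be the total weight of the cycles that meet $W$.
The function $g$ is monotone and submodular.
Among all $\mu\in\R^V$ with
\begin{equation}\label{eq:lp}
\mu(W)\le g(W)-1\quad\text{for every non-empty $W\subseteq V$,}
\end{equation}
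choose one that maximizes $\mu(V)$.
This linear program is feasible and bounded.

Call $W$ \emph{tight} if equality holds in \eqref{eq:lp}.
By maximality, every node lies in a tight set.
If two tight sets $W$ and $W'$ intersect, then
\[ \mu(W\cup W')+\mu(W\cap W')=g(W)+g(W')-2\ge g(W\cup W')+g(W\cap W')-2, \]
so $W\cup W'$ is tight.
Hence the maximal tight sets $W_1,\dots,W_k$ partition $V$.

Since $H$ is connected, it has a set $F$ of $k-1$ edges that becomes a spanning tree when each $W_i$ is identified to a single node.
If $Z$ meets $k_Z$ of the sets $W_i$, then the edges of $F$ on $Z$ form a forest on these $k_Z$ sets.
There are therefore at most $k_Z-1$ of them, and by \eqref{eq:cover},
\begin{equation}\label{eq:part}
\sum_Zp_Z(k_Z-1)\ge\sum_{e\in F}\sum_{Z\ni e}p_Z=k-1.
\end{equation}
It follows that
\[ \mu(V)=\sum_{i=1}^k\bigl(g(W_i)-1\bigr)=\sum_Zp_Zk_Z-k\ge\sum_Zp_Z-1=g(V)-1, \]
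and by \eqref{eq:lp} equality holds.

Fix $r$ and put $y=\mu+\delta_r$.
Then $y(W)\le g(W)$ for all $W$, and $y(V)=g(V)$.
Also $y(v)\ge g(V)-g(V\setminus\{v\})\ge0$ for each node $v$.
Let each cycle $Z$ offer a supply $p_Z$ to its own nodes, and let each node $v$ request the amount $y(v)$.
The inequalities $y(W)\le g(W)$ are the conditions of the weighted form of Hall's theorem, so all requests can be met.
As $y(V)=\sum_Zp_Z$, every supply is used up.
Let $\nu_{Z,r}(v)$ be the fraction of the supply of $Z$ that goes to $v$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:flow}]
If $H$ is a single node, there is nothing to prove.
Otherwise take $p_Z$, $\mu$ and $\nu_{Z,r}$ as above.
For each $Z$, place every $f_i$ at a random node of $Z$ with distribution $\nu_{Z,r_i}$.
Lemma~\ref{lem:cycle} gives a flow on $Z$ for each outcome.
Express these flows with respect to one fixed orientation of $H$, and let $\varphi_Z$ be their expectation, extended by $0$ outside $Z$.
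Then $\varphi_Z$ is a flow with $\partial\varphi_Z=\sum_if_i\nu_{Z,r_i}$.

Let $\varphi=\sum_Zp_Z\varphi_Z$.
By \eqref{eq:cover}, $\norm{\varphi(e)}\le\sum_{Z\ni e}p_Z=1$ for every edge $e$.
Finally,
\[ \partial\varphi=\sum_if_i\sum_Zp_Z\nu_{Z,r_i}=\Bigl(\sum_if_i\Bigr)\mu+\sum_if_i\delta_{r_i}=\sum_if_i\delta_{r_i}.\qedhere \]
\end{proof}

\section{Smooth Spaces (Proof of Theorem~\ref{thm:smooth})}\label{sec:smooth}
\begin{proof}[Proof of Theorem~\ref{thm:smooth}]
Norming functionals are unique, and the demands of any flow have sum $0$.
So by Proposition~\ref{prop:general}, the star is shortest if and only if every $(A,B)$-digraph has a flow with
\begin{equation}\label{eq:demand}
\partial\varphi=\sum_{t\in T}f_t\delta_t.
\end{equation}

Suppose that these flows exist.
Then (a) holds.
Given $S\subseteq A\setminus B$, take two Steiner points $u$ and $v$ and the edge $u\to v$.
Add edges from $S$ to $u$, from $A\setminus S$ to $v$, and from $v$ to $B$.
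In this $(A,B)$-digraph, the edge $u\to v$ must carry $-f(S)$, so $\norm{f(S)}\le1$.
The case $S\subseteq B\setminus A$ is symmetric, and (b) follows.

Next, let $t_1,\dots,t_N$ be any ordering of $T$, and take the directed cycle through the terminals in this order.
If the edge entering $t_1$ carries $z$, then the edge leaving $t_k$ carries $z-f_{t_1}-\dots-f_{t_k}$.
All partial sums are therefore within distance $1$ of $z$, which is (c).

Conversely, assume (a), (b) and (c), and let $G$ be a connected $(A,B)$-digraph.
Give a bridge directed from the side $S$ to the side $S'$ the value $f(S')=-f(S)$.
By Lemma~\ref{lem:bridge} and (b), this value has norm at most $1$.

Let $H$ be one of the components left when the bridges are deleted.
For each terminal $t$, let $r_t$ be the node at which paths from $t$ first reach $H$.
Theorem~\ref{thm:flow} gives a flow on $H$ whose demand at $v$ is the sum of the $f_t$ with $r_t=v$.
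These terminals are $v$ itself, if it is a terminal, and those on the far sides of the bridges at $v$.
A bridge at $v$ with far side $S$ contributes $-f(S)$ to the demand at $v$.
Hence the flows on all components and bridges together satisfy \eqref{eq:demand}.
\end{proof}

The following lemma is known from the undirected theory \cite{LM,S99}.
We include its short proof.

\begin{lemma}\label{lem:collapse}
Let $X$ be smooth, and let $\alpha_1,\dots,\alpha_m$ be unit functionals with $\norm{\alpha(I)}\le1$ for all $I$.
Then $m\le d+1$, and if $m=d+1$ their sum is $0$.
\end{lemma}
\begin{proof}
Let $x_i$ be a unit vector with $\alpha_i(x_i)=1$.
For $j\ne i$, the functional $\alpha_i+\alpha_j$ has norm at most $1$ and is not the norming functional of $x_i$, so $\alpha_j(x_i)<0$.
Take any $d+1$ of the functionals and a non-trivial relation $\sum_j\lambda_j\alpha_j=0$ among them.
We may assume that $\lambda_1=\max_j|\lambda_j|=1$.
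Evaluating at $x_1$ gives
\[ 1=\sum_{j\ne1}\lambda_j|\alpha_j(x_1)|\le-\sum_{j\ne1}\alpha_j(x_1)\le1, \]
so every $\lambda_j$ equals $1$.
Thus any $d+1$ of the functionals have sum $0$.
If $m\ge d+2$, two of them would be equal, and their sum would have norm $2$.
\end{proof}

\begin{corollary}\label{cor:degree}
In a smooth $d$-dimensional space, a node of a shortest directed network has at most $d+1$ incoming and at most $d+1$ outgoing edges.
If $a_1,\dots,a_m$ are the neighbours of a Steiner point $o$ in a shortest undirected tree, then the star with $b_i=-a_i$ and with $o$ as a Steiner point is shortest.
For every $d\geq2$, degree $(d+1,d+1)$ occurs in some smooth space.
\end{corollary}
\begin{proof}
The first statement follows from (b) and Lemma~\ref{lem:collapse}.

For the second, let $\alpha_i$ be the norming functional of $a_i$.
The balancing and collapsing conditions \cite{LM} state that $\sum_i\alpha_i=0$ and that $\norm{\alpha(I)}\le1$ for all $I$.
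This gives (a) and (b).
Given an ordering of the $2m$ functionals $\pm\alpha_i$, let $J$ be the set of $i$ for which $-\alpha_i$ precedes $\alpha_i$.
Adding $\alpha(J)$ to any partial sum gives a sum of the form $\alpha(I)$, so (c) holds.

The last statement follows because Lawlor and Morgan \cite{LM} constructed smooth norms on $\R^d$ for which a shortest tree has a Steiner point of degree $d+1$.
\end{proof}

\section{Smooth Planes (Proof of Theorem~\ref{thm:plane})}\label{sec:plane}
For unit functionals $p$ and $q$, consider the lens
\[ L(p,q)=\{z\in X^*:\norm z\le1,\ \norm{p+q-z}\le1\}. \]
It is convex and contains $p$ and $q$.
The three points $0$, $p+q$ and $p'+q'$ lie in a unit ball if and only if $L(p,q)$ meets $L(p',q')$.

\begin{lemma}\label{lem:lens1}
Every unit functional $z\in\cone(p,q)$ lies in $L(p,q)$.
\end{lemma}
\begin{proof}
Write $z=sp+tq$ with, say, $s\ge t\ge0$.
The triangle inequality gives $s+t\ge1$ and $s\le1+t$.
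If $s\le1$, then $\norm{p+q-z}\le2-s-t\le1$.
If $s>1$, then
\[ \norm{p+q-z}=\Bigl\lVert\frac{1-s}{s}\,z+\frac{s-t}{s}\,q\Bigr\rVert\le\frac{2s-1-t}{s}\le1.\qedhere \]
\end{proof}

\begin{lemma}\label{lem:lens2}
Let $X$ be a smooth plane, and let $e,p,q,p',q'$ be unit functionals.
Suppose that $p$ and $q$ lie strictly on one side of the line $\R e$, and $p'$ and $q'$ strictly on the other.
Suppose also that $e\in\cone(p,p')\cap\cone(q,q')$, that $\norm{p-p'}\le1$, and that $\norm{q-q'}\le1$.
Then $L(p,q)$ and $L(p',q')$ are disjoint.
\end{lemma}
\begin{proof}
We show that $L(p,q)$ misses $\R e$.
By symmetry so does $L(p',q')$, and the two lenses then lie on opposite sides of this line.

Interchanging the pairs $(p,p')$ and $(q,q')$ if necessary, we may assume that $p\in\cone(e,q)$.
Let $y$ be a unit vector with $q(y)=1$.
Since $\norm{q-q'}\le1$, we have $q'(y)\ge0$.
Both coefficients of $e$ in terms of $q$ and $q'$ are positive, so $e(y)>0$.
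By smoothness, $e(y)<1$.
Write $p=se+tq$, where $s\ge0$, $t>0$ and $s+t\ge1$.
Then
\[ p(y)=s\,e(y)+t>(s+t)e(y)\ge e(y). \]
For $|\lambda|\le1$ it follows that $(p+q-\lambda e)(y)\ge p(y)+1-e(y)>1$, so $\lambda e\notin L(p,q)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:plane}]
Assume (a) and (b), and write $\alpha_i=f_{a_i}$ and $\beta_j=f_{b_j}$.
We have to show that (c) and (c$'$) are equivalent.

Suppose that (c$'$) fails, say $\alpha_1,\alpha_2,\beta_1,\beta_2$ are positive at $x$.
Let $e$ be a unit functional with $e(x)=0$.
Since $\alpha_1\ne\alpha_2$, the segment from $-\alpha_1$ to $\alpha_2$ crosses $\R e$ at a non-zero point.
Interchanging $\alpha_1$ and $\alpha_2$ negates this point, so we may assume that $e\in\cone(-\alpha_1,\alpha_2)$.
In the same way we may assume that $e\in\cone(-\beta_1,\beta_2)$.
By (b), Lemma~\ref{lem:lens2} applies with $p=-\alpha_1$, $q=-\beta_1$, $p'=\alpha_2$ and $q'=\beta_2$.
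Hence the points $-\alpha_1-\beta_1$, $0$ and $\alpha_2+\beta_2$ lie in no unit ball.
Up to translation, they are vertices of a polygon that begins with the sides $\alpha_1,\beta_1,\alpha_2,\beta_2$.
So (c) fails.

Now assume (c$'$), and consider any of the polygons in (c).
If it has a side $f_o$, we take that side last.
By Helly's theorem it is enough to put any three vertices into a unit ball.
After a translation, three vertices have the form
\[ -\alpha(I)-\beta(J),\qquad 0,\qquad \alpha(I')+\beta(J'), \]
where $I\cap I'=\emptyset$ and $J\cap J'=\emptyset$.

If $J'$ is empty, then by (b) the point $-\alpha(I)$ is a suitable centre.
The cases where one of the other three sets is empty are symmetric.
So let all four sets be non-empty.
If $I$ or $I'$ has more than one element, then Lemma~\ref{lem:collapse} gives $\alpha(I')=-\alpha(I)$, and this point is again a suitable centre.
The same argument applies to $J$ and $J'$.

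In the remaining case, $p=-\alpha(I)$, $q=-\beta(J)$, $p'=\alpha(I')$ and $q'=\beta(J')$ are unit functionals.
If $p+q=0$, take the centre $p'$, and if $p'+q'=0$, take $p$.
Otherwise, (c$'$) and the separation theorem show that $0$ lies in the convex hull of $-p,-q,p',q'$.
Thus $sp+tq=s'p'+t'q'$ with non-negative coefficients that are not all zero.
This common value is non-zero, because $p\ne-q$ and $p'\ne-q'$.
By Lemma~\ref{lem:lens1}, its normalization lies in both $L(p,q)$ and $L(p',q')$.
\end{proof}

\section{Euclidean Spaces (Proof of Theorem~\ref{thm:euclid})}\label{sec:euclid}
We identify Euclidean space with its dual.
The norming functionals of the star are then the unit vectors $a_i$ and $b_j$.

\begin{proof}[Proof of Theorem~\ref{thm:euclid}]
Two unit vectors have a sum of norm at most $1$ if and only if their angle is at least $120^\circ$.
If $k$ unit vectors make such angles pairwise, then the squared norm of their sum is at most $k(3-k)/2\le1$.
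So (E1) is equivalent to (b) for the sets $S$ that do not contain $o$.
It also implies that $m,n\le3$, and that three incoming or three outgoing edges form a tripod.

If $o$ is a Steiner point, then (E2) is (a).
If $o$ is both a source and a sink, then no set in (b) contains $o$.
Let $o$ be a source but not a sink, and put $w=\sum_jb_j$.
For the sets that contain $o$, condition (b) says that $\norm{a(I)+w}\le1$ for all $I$.
The case $I=\emptyset$ follows from (E1).
The case $|I|=1$ is (E2), which can be written as
\begin{equation}\label{eq:w}
2\ip{a_i}{w}\le-\norm w^2.
\end{equation}
The other cases follow from these, because \eqref{eq:w} gives $\norm{a(I)+w}^2\le\norm{a(I)}^2+(1-|I|)\norm w^2$.
Sinks are symmetric.

Finally, (E3) is (c), with the side $f_o$ taken last if it is present.
The planar statement is Theorem~\ref{thm:plane}.
\end{proof}

\begin{lemma}\label{lem:auto}
Assume \textup{(E1)}.
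If $m\le1$, or if $m=2$ and $a_1=-a_2$, then \textup{(E3)} holds.
\end{lemma}
\begin{proof}
Fix an ordering, and let $P$ be the set of partial sums of the $b_j$ alone.
By (E1), $P$ has diameter at most $1$.
All the partial sums in (E3) lie in $P\cup(P+a)$ for a single unit vector $a$.
Every Euclidean set of diameter at most $1$ is contained in a convex body $K$ of constant width $1$ \cite{E}.
Since $K-K$ is the unit ball, $a=z-z'$ for some $z,z'\in K$.
Then $z$ is within distance $1$ of every point of $P$ and of $P+a$.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:table}]
Let $o$ be a Steiner point, with $m\le n$.
Since a tripod has sum $0$, condition (E2) excludes degree $(1,3)$, holds automatically for degree $(3,3)$, and gives the listed conditions in the other cases.
Lemma~\ref{lem:auto} supplies (E3) for degrees $(1,1)$, $(1,2)$ and $(2,3)$.
For degree $(2,2)$, the partial sums are the vertices of a closed quadrilateral with unit sides, and the midpoint of a diagonal is within distance $1$ of all four.

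Now let $o$ be a source but not a sink, in the plane.
If $n=1$, then (E2) says that each $a_i$ makes an angle of at least $120^\circ$ with $b_1$, and the half-plane condition is vacuous.

Let $n=2$.
If $w=0$, then (E2) and the half-plane condition both hold.
If $w\ne0$, then $\norm w^2=2\ip{b_1}{w}=2\ip{b_2}{w}$, so \eqref{eq:w} says that $-a_i\in\cone(b_1,b_2)$.
This implies the half-plane condition.

Let $n=3$, so that $w=0$ and (E2) holds.
The half-plane condition can fail only for a pair $a_1,a_2$ with $a_1\ne-a_2$.
For such a pair, let $C$ be the non-empty open cone of all $x$ with $\ip{a_1}{x}>0$ and $\ip{a_2}{x}>0$.
The condition requires each $x\in C$ to have positive inner product with at most one $b_j$.
In other words, $C$ must be covered by the three closed cones
\[ D_{jk}=\{x:\ip{b_j}{x}\le0,\ \ip{b_k}{x}\le0\},\qquad 1\le j<k\le3. \]
Any two of these meet only in $0$, so the connected set $C$ must lie in one of them.
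By duality of cones, $C\subseteq D_{jk}$ if and only if $-b_j,-b_k\in\cone(a_1,a_2)$.
This is the entry for degree $(2,3)$.
For degree $(3,3)$, every $\cone(a_i,a_{i'})$ has angle $120^\circ$, so the condition holds exactly when the two tripods are opposite.

The last entry of the table is Theorem~\ref{thm:euclid} itself.
\end{proof}

In the plane, a node of degree $(3,3)$ is rigid.
The next result shows that this rigidity disappears in three dimensions, although (E3) remains a real restriction.

\begin{proposition}
Consider a Euclidean star of degree $(3,3)$ that consists of two tripods.
If $b_1=-a_1$, then the star is shortest.
If $b_1=a_1$, then it is not.
\end{proposition}
\begin{proof}
Conditions (E1) and (E2) hold.
Write $a_{2,3}=-\frac12a_1\pm\frac{\sqrt3}{2}u$ and $b_{2,3}=-\frac12b_1\pm\frac{\sqrt3}{2}v$, where $u$ and $v$ are unit vectors orthogonal to $a_1$.

Let $b_1=-a_1$.
The squared radius of the smallest ball that contains points $P_k$ is the maximum of $\sum_{k<l}\lambda_k\lambda_l\norm{P_k-P_l}^2$ over all probability vectors $\lambda$.
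For the partial sums of a fixed ordering, each of these sums is an affine function of $\ip uv$.
So the squared radius is a convex function of $\ip uv\in[-1,1]$.
At both endpoints the tripods are opposite, and the radius is at most $1$ by Corollary~\ref{cor:degree}.
Hence (E3) holds.

Let $b_1=a_1$, and choose $j\in\{2,3\}$ such that $\norm{b_1+a_2+b_j}^2=\frac34\norm{u\pm v}^2\ge\frac32$.
Take an ordering that begins with $a_1,b_1,a_2,b_j$.
The only unit ball that contains $0$ and $a_1+b_1$ has centre $a_1$, and it does not contain $a_1+b_1+a_2+b_j$.
\end{proof}

\section{A Counterexample to Alfaro's Conjecture}\label{sec:alfaro}
By Robbins' theorem \cite{R}, the case $A=B$ asks for a shortest $2$-edge-connected network.
In the literature on $2$-connected networks it is known that theta-shaped networks can be shorter than tours \cite{MMP}, and that Steiner points can help in the plane \cite{HH,LP}.
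The following example carries these ideas over to Conjecture~\ref{conj}.

\begin{proposition}\label{prop:alfaro}
Let $A=B$ consist of the $19$ points
\[ \bigl(\{0,2,4\}\times\{0,1,2,3,4\}\bigr)\cup\bigl(\{1,3\}\times\{0,4\}\bigr). \]
Then every shortest $(A,B)$-network in the Euclidean plane has a Steiner point.
\end{proposition}
\begin{proof}
We first show that a network without Steiner points has length at least $20$.
All its edges have length at least $1$, so we may assume that it has at most $19$ edges.
Being strongly connected, it is then a directed cycle through all $19$ points.
Suppose that all edges of this cycle are shorter than $2$.
Then each of the three points $(x,2)$ is joined to $(x,1)$ and $(x,3)$, and the cycle crosses the line $y=5/2$ exactly three times.
This is impossible, so some edge has length at least $2$, and the total is at least $20$.

Now join all pairs of points at distance $1$.
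Direct the middle column upwards, the top row outwards, the outer columns downwards, and the bottom row inwards.
This network is strongly connected and has length $20$.
Let $s$ be the Fermat point of $(2,3)$, $(2,4)$ and $(3,4)$.
Replace the edges $(2,3)\to(2,4)$ and $(2,4)\to(3,4)$ by $(2,3)\to s$, $s\to(2,4)$ and $s\to(3,4)$.
The network remains strongly connected, and its length becomes $18+\sqrt{2+\sqrt3}<20$.
\end{proof}

\section{Conclusions}\label{sec:concl}
\begin{enumerate}
\item The proof of Theorem~\ref{thm:smooth} shows that, in a smooth space, a star that is not shortest is already beaten by a network with at most one cycle.
We do not know whether this holds for all norms.
Without smoothness, the norming functionals in Proposition~\ref{prop:general} may vary from one cycle to another, and the errors in the proof of Theorem~\ref{thm:flow} need not cancel.

\item In Euclidean spaces of dimension at least $3$, condition (E3) is a finite test on sets of at most six points.
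We have not found a description by angles that is as simple as the half-plane condition.

\item Maxwell and Swanepoel \cite{MS} also ask for a practical algorithm for small planar instances.
Table~\ref{table} gives necessary conditions that could be used to prune a search, but we have not addressed that problem.
\end{enumerate}

\begin{thebibliography}{99}
\small
\bibitem{A90} M.~Alfaro, Undergraduate thesis, Williams College, 1990. Cited from \cite{MS}.
\bibitem{A95} M.~Alfaro, Existence of shortest directed networks in $\R^2$, \emph{Pacific J. Math.} \textbf{167} (1995), 201--214.
\bibitem{ACSS} M.~Alfaro, T.~Campbell, J.~Sher and A.~Soto, Unpublished report, Williams College, 1989. Cited from \cite{MS}.
\bibitem{BZ} M.~Brazil and M.~Zachariasen, \emph{Optimal Interconnection Trees in the Plane}, Springer, 2015.
\bibitem{CFM} R.~Chitnis, A.~E.~Feldmann and P.~Manurangsi, Parameterized approximation algorithms for bidirected Steiner network problems, \emph{ACM Trans. Algorithms} \textbf{17} (2021).
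\bibitem{E} H.~G.~Eggleston, \emph{Convexity}, Cambridge University Press, 1958.
\bibitem{FKK} A.~Frank, T.~Kir\'aly and Z.~Kir\'aly, On the orientation of graphs and hypergraphs, \emph{Discrete Appl. Math.} \textbf{131} (2003), 385--400.
\bibitem{HH} D.~F.~Hsu and X.-D.~Hu, On shortest two-connected Steiner networks with Euclidean distance, \emph{Networks} \textbf{32} (1998), 133--140.
\bibitem{LM} G.~Lawlor and F.~Morgan, Paired calibrations applied to soap films, immiscible fluids, and surfaces or networks minimizing other norms, \emph{Pacific J. Math.} \textbf{166} (1994), 55--83.
\bibitem{LP} E.~L.~Luebke and J.~S.~Provan, On the structure and complexity of the 2-connected Steiner network problem in the plane, \emph{Oper. Res. Lett.} \textbf{26} (2000), 111--116.
\bibitem{MS} A.~Maxwell and K.~J.~Swanepoel, Shortest directed networks in the plane, \emph{Graphs Combin.} \textbf{36} (2020), 1457--1475. arXiv:1903.07172.
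\bibitem{MMP} C.~L.~Monma, B.~S.~Munson and W.~R.~Pulleyblank, Minimum-weight two-connected spanning networks, \emph{Math. Programming} \textbf{46} (1990), 153--171.
\bibitem{R} H.~E.~Robbins, A theorem on graphs, with an application to a problem of traffic control, \emph{Amer. Math. Monthly} \textbf{46} (1939), 281--283.
\bibitem{Sch} A.~Schrijver, \emph{Combinatorial Optimization: Polyhedra and Efficiency}, Springer, 2003.
\bibitem{Sey} P.~D.~Seymour, Sums of circuits, in \emph{Graph Theory and Related Topics}, Academic Press, 1979, 341--355.
\bibitem{S99} K.~J.~Swanepoel, Vertex degrees of Steiner minimal trees in $\ell_p^d$ and other smooth Minkowski spaces, \emph{Discrete Comput. Geom.} \textbf{21} (1999), 437--447.
\bibitem{S00} K.~J.~Swanepoel, On the existence of shortest directed networks, \emph{J. Combin. Math. Combin. Comput.} \textbf{33} (2000), 97--102.
\bibitem{S07} K.~J.~Swanepoel, The local Steiner problem in finite-dimensional normed spaces, \emph{Discrete Comput. Geom.} \textbf{37} (2007), 419--442.
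\end{thebibliography}

\end{document}
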